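\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\form}{\mathscr{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bound states for Lévy processes]{The critical Lieb--Thirring inequality for one-dimensional Lévy processes that hit points}
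\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lévy process, stable process, hitting time, Lieb--Thirring inequality}

\begin{abstract}
Let $X_t$ be a symmetric Lévy process which hits points, with generator $-H$ and potential kernel $u_\lambda$. For a finite measure $V$, let $-\lambda_j$ be the negative eigenvalues of $H-V$. We prove that $\sum_j 1/u_{\lambda_j}(0)\le\frac32V(\RR)$, with no scaling or regularity assumptions. A point mass gives equality with the constant $1$, and for the Brownian motion this constant is optimal by a theorem of Hundertmark, Lieb and Thomas. We show that the constant $1$ fails for some Lévy processes. For $\alpha$-stable processes the inequality is the endpoint Lieb--Thirring bound for the fractional Laplacian. In this case we obtain an explicit constant which is less than $1.181$ for all $\alpha\in(1,2)$ and tends to $1$ at both ends of this interval.
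\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to pass from perturbations of a Lévy process at a single point to perturbations by arbitrary finite measures. The process killed at the hitting time $\tau_0$ of the origin has an explicit spectral theory. It was found by Kwaśnicki~\cite{kwasnicki} for a class of symmetric processes, and by Mucha~\cite{mucha} for non-symmetric stable processes. Both works start from the identity
\begin{equation}\label{eq:hit}
 \EE^x e^{-\lambda\tau_0}=\frac{u_\lambda(-x)}{u_\lambda(0)} ,
\end{equation}
where $u_\lambda$ is the $\lambda$-potential kernel. Killing at $0$ corresponds to an infinitely strong repulsive point potential. The attractive potential $c\delta_0$ is equally explicit: its bound state has energy $-\lambda$, where $1/u_\lambda(0)=c$. General potentials admit no such formulas. We show that the one-point formula nevertheless controls all of their bound states simultaneously, up to a factor which is small and independent of the process.

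Bounds of this kind go back to Lieb and Thirring~\cite{lt}. For $-d^2/dx^2-V$, the smallest admissible power of the eigenvalues is $\frac12$. This critical case was proved by Weidl~\cite{weidl}, and Hundertmark, Lieb and Thomas~\cite{hlt} found its sharp form
\begin{equation}\label{eq:hlt}
 \sum_j 2\sqrt{\lambda_j}\le V(\RR) .
\end{equation}
Here $2\sqrt\lambda=1/u_\lambda(0)$, so point masses are optimal. The same is true for the simple random walk~\cite{hs}. The remaining exponents on the line were settled in~\cite{rs,openai}, and small exponents in the plane in~\cite{fi}. For differential operators of higher order the critical inequality holds~\cite{nw}, but point masses are not optimal~\cite{fo}.

Less is known for processes with jumps. For $(-\Delta)^{\alpha/2}$ on the line, $1<\alpha<2$, the critical exponent is $1-1/\alpha$. Larger exponents were treated by Daubechies~\cite{daubechies}. The critical inequality, with some finite constant, is proved in the survey of Frank~\cite{frank}, which also records that no sharp constant was known for these operators. Estimates for general recurrent Markov processes in terms of the process killed at a point are given in~\cite{mv}.

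Let us explain why jumps call for a new argument. By~\eqref{eq:hit}, the normalised Birman--Schwinger operator has kernel $\EE^{x-y}e^{-\lambda\tau_0}$. The proof of~\eqref{eq:hlt} in~\cite{hlt,hlw} shows that the partial sums of its eigenvalues decrease with $\lambda$, because
\[
 x\mapsto \EE^xe^{-\lambda'\tau_0}\big/\EE^xe^{-\lambda\tau_0}
\]
is positive definite when $\lambda'>\lambda$. For a stable process, this property means that the $\alpha$-Cauchy law of Yano, Yano and Yor~\cite{yyy} is self-decomposable. Wang and Yin~\cite{wy} proved that this is false for every $\alpha\in(1,2)$. We do not use monotonicity of the partial sums. Instead, we estimate the \emph{energy} of the eigenvalues, viewed as functions of the spectral parameter.

\subsection{Main results}
Let $X_t$ be a symmetric Lévy process on $\RR$ whose characteristic exponent $\psi$ satisfies
\begin{equation}\label{eq:ass}
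 \int_\RR\frac{d\xi}{1+\psi(\xi)}<\infty .
\end{equation}
If compound Poisson processes are excluded, this says exactly that $X_t$ hits points; see~\cite{sato}, Section~43. We write $H$ for the Fourier multiplier with symbol $\psi$, and
\[
 u_\lambda(x)=\frac1{2\pi}\int_\RR\frac{\cos(\xi x)}{\lambda+\psi(\xi)}\,d\xi,\qquad \Phi(\lambda)=\frac1{u_\lambda(0)},\qquad\lambda>0 .
\]
Thus $\Phi$ is the Laplace exponent of the inverse local time at $0$. For a finite non-negative measure $V$, we denote by $-\lambda_1\le-\lambda_2\le\ldots$ the negative eigenvalues of $H-V$, repeated according to multiplicity.

\begin{theorem}\label{thm:levy}
For every symmetric Lévy process satisfying~\eqref{eq:ass} and every finite non-negative measure $V$,
\begin{equation}\label{eq:levy}
 \sum_j\Phi(\lambda_j)\le\frac32\,V(\RR).
\end{equation}
\end{theorem}

The potential $V=\Phi(\lambda)\delta_0$ has $\lambda_1=\lambda$. Hence any function which can replace $\Phi$ in~\eqref{eq:levy} is bounded by $\frac32\Phi$. In view of~\eqref{eq:hlt}, one may expect that the factor $\frac32$ can be removed. Our second result shows that it cannot.

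\begin{theorem}\label{thm:example}
There are a symmetric Lévy process satisfying~\eqref{eq:ass} and a measure $V$ with three atoms such that $\sum_j\Phi(\lambda_j)>V(\RR)$.
\end{theorem}

So the best constant valid for all processes lies in $(1,\frac32]$. For the stable process, $\psi(\xi)=|\xi|^\alpha$ and $\Phi(\lambda)=\alpha\sin(\frac\pi\alpha)\,\lambda^{1-1/\alpha}$, and self-similarity leads to a stronger bound.

\begin{theorem}\label{thm:stable}
Let $\alpha\in(1,2)$ and $H=(-\Delta)^{\alpha/2}$. For every finite non-negative measure~$V$,
\begin{equation}\label{eq:stable}
 \sum_j\lambda_j^{1-1/\alpha}\le\frac{C_\alpha}{\alpha\sin\frac\pi\alpha}\,V(\RR),\qquad\text{where}\quad C_\alpha=\frac{\sqrt\pi}{\Gamma(\frac\alpha2)\Gamma(\frac{3-\alpha}2)} .
\end{equation}
\end{theorem}

By log-convexity of $\Gamma$, we have $C_\alpha\le C_{3/2}=1.1803\ldots$, and point masses show that $C_\alpha$ cannot be replaced by a number less than $1$. The critical Lieb--Thirring constant of the fractional Laplacian is thus determined up to a factor $1.181$, for all orders at once. Moreover, $C_\alpha\to1$ as $\alpha\to1$ and as $\alpha\to2$. Therefore~\eqref{eq:stable} is asymptotically sharp at both ends, and it turns into~\eqref{eq:hlt} as $\alpha\to2$. We expect that~\eqref{eq:stable} holds with $1$ in place of $C_\alpha$, but we do not prove this here.

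Standard arguments transfer Theorem~\ref{thm:levy} to non-symmetric processes, at the cost of one power of the eigenvalues.

\begin{corollary}\label{cor:nonsym}
Let $\mathscr{A}$ be the generator on $L^2(\RR)$ of a Lévy process, not necessarily symmetric, whose characteristic exponent has real part $\psi$ satisfying~\eqref{eq:ass}. Let $V\ge0$ be a bounded integrable function. Then the eigenvalues $z_j$ of $\mathscr{A}+V$ with $\re z_j>0$, counted with algebraic multiplicity, satisfy
\[
 \sum_j\int_0^{\re z_j}\Phi(\lambda)\,d\lambda\le\frac34\int_\RR V(x)^2dx .
\]
\end{corollary}

The proof of Theorem~\ref{thm:levy} rests on two properties of the potential kernel.

\begin{proposition}\label{prop:kernel}
Let $X_t$ be a symmetric Lévy process satisfying~\eqref{eq:ass}.
\begin{enumerate}
\item[(a)] For fixed $x$ and variable $\lambda$, the number $u_\lambda(x)$ is a convex function of $u_\lambda(0)$.
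\item[(b)] For distinct points $x_1,\ldots,x_n$, the inverse of the matrix $(u_\lambda(x_i-x_j))$ has non-positive entries off the diagonal.
\end{enumerate}
\end{proposition}

Part~(b) is classical. Part~(a) follows from a monotonicity property of heat kernels, which is due to Price~\cite{price} in the case of abelian Cayley graphs.

\subsection{Structure of the article}
Section~\ref{sec:pre} reduces the problem to finite matrices. Proposition~\ref{prop:kernel} is proved in Section~\ref{sec:kernel}. Section~\ref{sec:levy} contains the proofs of Theorems~\ref{thm:levy} and~\ref{thm:example} and of Corollary~\ref{cor:nonsym}, and Section~\ref{sec:stable} deals with stable processes. Both upper bounds follow the same plan.
\begin{itemize}
\item Each bound state corresponds to an eigenvalue of the Birman--Schwinger matrix which rises from $0$ to $1$ as $\lambda$ decreases from $\infty$ to $\lambda_j$.
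\item For a suitable Dirichlet form in the spectral variable, such a rise costs at least a fixed multiple of $\Phi(\lambda_j)$.
\item We test the equation satisfied by the matrix against a bounded function of the matrix itself. This bounds the total energy of all eigenvalues by $V(\RR)$.
\item In general the spectral variable is $u_\lambda(0)$ and the form is the Dirichlet integral. For stable processes the variable is $\lambda^{1/\alpha}$, and the form is that of the stable process killed upon hitting the origin.
\end{itemize}
A related use of a second-order equation in the spectral parameter, for point interactions in the plane, can be found in Section~3 of~\cite{fi}.

\section{Preliminaries}\label{sec:pre}

\subsection{Lévy processes}
We have
\begin{equation}\label{eq:lk}
 \psi(\xi)=\sigma^2\xi^2+\int_\RR(1-\cos\xi z)\,\nu(dz),
\end{equation}
where $\nu$ is the Lévy measure. By~\eqref{eq:ass}, the functions $e^{-t\psi}$ and $\psi e^{-t\psi}$ are integrable. Hence $X_t$ has a continuous density $p_t(x)$, differentiable in $t>0$, and $u_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x)dt$. The function $\lambda\mapsto u_\lambda(0)$ is analytic, has negative derivative, and tends to $0$ at infinity.

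The Dirichlet form of $X_t$ is
\[
 \form(f,g)=\frac1{2\pi}\int_\RR\psi(\xi)\hat f(\xi)\overline{\hat g(\xi)}\,d\xi ,
\]
with domain $\dom=\{f\in L^2(\RR):\form(f,f)<\infty\}$. We write $\form(f)=\form(f,f)$ and $\form_\lambda(f,g)=\form(f,g)+\lambda\langle f,g\rangle$. If $f\in\dom$, then $|f|\in\dom$ and $\form(|f|)\le\form(f)$. By~\eqref{eq:ass}, functions in $\dom$ have integrable Fourier transforms, and so they are continuous. Furthermore, $u_\lambda\in\dom$ and
\begin{equation}\label{eq:rep}
 \form_\lambda(f,u_\lambda(\cdot-x))=f(x),\qquad f\in\dom .
\end{equation}
In particular, $|f(x)|^2\le u_\lambda(0)\form_\lambda(f)$. Since $u_\lambda(0)\to0$ as $\lambda\to\infty$, the form $\form(f)-\int|f|^2dV$ is closed and bounded below on $\dom$. It defines the operator $H-V$.

\subsection{Birman--Schwinger matrices}
Let $K_\lambda$ be the operator on $L^2(V)$ with kernel $u_\lambda(x-y)$. By~\eqref{eq:rep}, $K_\lambda=RR^*$, where $R$ is the restriction map from $(\dom,\form_\lambda)$ to $L^2(V)$. Thus $K_\lambda$ is non-negative definite, with trace $u_\lambda(0)V(\RR)$. The operators $RR^*$ and $R^*R$ have the same non-zero eigenvalues. Hence the min-max principle gives the Birman--Schwinger identity
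\begin{equation}\label{eq:bs}
 N_V(\lambda):=\#\{j:\lambda_j>\lambda\}=\#\{\text{eigenvalues of $K_\lambda$ greater than $1$}\} .
\end{equation}

\begin{lemma}\label{lem:approx}
If $\sum_j\Phi(\lambda_j)\le C\,V(\RR)$ for all finitely supported $V$, then the same inequality holds for all finite $V$.
\end{lemma}

\begin{proof}
Choose finitely supported measures $V_m$ of mass $V(\RR)$ which converge weakly to $V$. The trace of $K_\lambda^l$ is the integral of a bounded continuous function with respect to $V^{\otimes l}$. It is therefore the limit of the corresponding traces for $V_m$, for each $l\ge1$.

These traces are the moments of the measure $\sum_jk_j\delta_{k_j}$, where $k_j$ are the eigenvalues of $K_\lambda$. All such measures are supported in $[0,u_\lambda(0)V(\RR)]$, so they converge weakly. Integrating the lower semi-continuous function $k^{-1}\one_{(1,\infty)}(k)$, we get $N_V(\lambda)\le\liminf N_{V_m}(\lambda)$. Consequently, $\lambda_j(V)\le\liminf\lambda_j(V_m)$ for each $j$. Since $\Phi$ is continuous and increasing, every partial sum of $\sum_j\Phi(\lambda_j)$ is at most $C\,V(\RR)$.
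\end{proof}

From now on, except in the proof of Corollary~\ref{cor:nonsym}, we take $V=\sum_{i=1}^nv_i\delta_{x_i}$ with $v_i>0$ and distinct $x_i$. We identify $K_\lambda$ with the matrix
\[
 (K_\lambda)_{ij}=\sqrt{v_iv_j}\,u_\lambda(x_i-x_j).
\]
The functions $u_\lambda$ and $-\partial_\lambda u_\lambda$ have positive Fourier transforms, so $K_\lambda$ and $-\partial_\lambda K_\lambda$ are positive definite. Each eigenvalue of $K_\lambda$ thus decreases strictly to $0$ as $\lambda\to\infty$. By~\eqref{eq:bs}, the numbers $\lambda_j$ are exactly the values of $\lambda$ at which these eigenvalues pass through $1$.

\subsection{Auxiliary lemmas}
Matrices are real and symmetric unless stated otherwise, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $S_+$ is the positive part of $S$ in the sense of functional calculus. We need the following standard facts; see~\cite{bhatia}.

\begin{lemma}\label{lem:matrix}
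\begin{enumerate}
\item[(a)] We have $\|S_+-T_+\|\le\|S-T\|$.
\item[(b)] If $s_j$ and $t_j$ are the eigenvalues of $S$ and $T$ in decreasing order, then $\sum_j(s_j-t_j)^2\le\|S-T\|^2$ (the Hoffman--Wielandt inequality).
\item[(c)] Let $S(r)$ be differentiable, with eigenvalues $s_j$ and orthonormal eigenvectors $e_j$, and let $\theta$ be smooth near the spectrum of $S(r)$. Then
\[
 \langle e_i,(\theta(S))'e_j\rangle=\frac{\theta(s_i)-\theta(s_j)}{s_i-s_j}\,\langle e_i,S'e_j\rangle ,
\]
where the quotient means $\theta'(s_i)$ if $s_i=s_j$ (the Daleckii--Krein formula).
\end{enumerate}
\end{lemma}

The next lemma uses the unitary conjugations introduced in~\cite{hlt,hlw}.

\begin{lemma}\label{lem:negative}
Let $W=\theta(L)$ for a non-decreasing function $\theta$, and let $\alpha\in(0,2)$. Then
\[
 \sum_{i,j}|x_i-x_j|^\alpha W_{ij}L_{ij}\ge0 .
\]
\end{lemma}

\begin{proof}
For $p\in\RR$, let $U$ be the diagonal unitary matrix with entries $e^{ipx_j}$. Let $\ell_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $L$. Then
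\begin{align*}
 \sum_{i,j}\bigl(1-\cos p(x_i-x_j)\bigr)W_{ij}L_{ij}&=\tr(WL)-\tr(WULU^*)\\
 &=\sum_i\theta(\ell_i)\ell_i-\sum_{i,j}|\langle e_i,Ue_j\rangle|^2\,\theta(\ell_i)\ell_j .
\end{align*}
The array $|\langle e_i,Ue_j\rangle|^2$ is doubly stochastic, hence an average of permutation matrices. The right-hand side is therefore non-negative by the rearrangement inequality. It remains to integrate with respect to $|p|^{-1-\alpha}dp$.
\end{proof}

\section{Properties of the potential kernel}\label{sec:kernel}

We first prove the inequality of~\cite{price} in our setting, using Ginibre's duplication of variables~\cite{ginibre}.

\begin{lemma}\label{lem:ratio}
For every $x$, the ratio $p_t(x)/p_t(0)$ is a non-decreasing function of $t>0$.
\end{lemma}

\begin{proof}
By Fourier inversion and symmetrisation,
\begin{multline*}
 p_t(0)\partial_tp_t(x)-p_t(x)\partial_tp_t(0)\\
 =\frac1{8\pi^2}\iint(\cos\eta x-\cos\xi x)\bigl(\psi(\xi)-\psi(\eta)\bigr)e^{-t\psi(\xi)-t\psi(\eta)}d\xi\,d\eta ,
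\end{multline*}
and the integral converges absolutely. Substitute $\xi=a+b$ and $\eta=a-b$. By~\eqref{eq:lk}, the three factors become
\begin{align*}
 \cos\eta x-\cos\xi x&=2\sin ax\,\sin bx,\\
 \psi(\xi)-\psi(\eta)&=4\sigma^2ab+2\int\sin az\,\sin bz\,\nu(dz),\\
 e^{-t\psi(\xi)-t\psi(\eta)}&=e^{-2t\psi(a)}e^{-2t\psi(b)}\exp\biggl(2t\int(1-\cos az)(1-\cos bz)\,\nu(dz)\biggr).
\end{align*}
Non-negative definite kernels are closed under sums, products and pointwise limits. Each factor is therefore a non-negative definite kernel in $(a,b)$, and so is their product. The product is continuous, so its integral over every square $[-T,T]^2$ is non-negative. We let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
(a) Let $\pi_\lambda$ be the probability measure on $(0,\infty)$ proportional to $te^{-\lambda t}p_t(0)dt$. The derivative of $u_\lambda(x)$ with respect to $u_\lambda(0)$ is
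\[
 \frac{\partial_\lambda u_\lambda(x)}{\partial_\lambda u_\lambda(0)}=\int_0^\infty\frac{p_t(x)}{p_t(0)}\,\pi_\lambda(dt).
\]
The derivative of the right-hand side in $\lambda$ is minus the covariance of $t$ and $p_t(x)/p_t(0)$ under $\pi_\lambda$. By Lemma~\ref{lem:ratio} this covariance is non-negative. The displayed quantity is thus non-increasing in $\lambda$, and so it is non-decreasing in $u_\lambda(0)$.

(b) Let $G=(u_\lambda(x_i-x_j))$ and $a\in\RR^n$. The function $\sum_j(G^{-1}a)_ju_\lambda(\cdot-x_j)$ takes the value $a_i$ at $x_i$. By~\eqref{eq:rep}, it is $\form_\lambda$-orthogonal to every function which vanishes at $x_1,\ldots,x_n$. Hence
\[
 \langle a,G^{-1}a\rangle=\min\{\form_\lambda(f):f\in\dom,\ f(x_i)=a_i\text{ for all }i\}.
\]
Since $\form_\lambda(|f|)\le\form_\lambda(f)$, this quantity does not increase when each $a_i$ is replaced by $|a_i|$. Taking $a_i=1$, $a_j=-1$ and all other coordinates zero, we obtain $(G^{-1})_{ij}\le0$.
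\end{proof}

\section{Bound states for general Lévy processes}\label{sec:levy}

\subsection{The upper bound}
We use the function
\[
 \theta(k)=\biggl(\frac{8k}{1+8k}\biggr)^2=\int_0^\infty te^{-t}e^{-t/(8k)}dt,\qquad k>0,
\]
which increases from $0$ to $1$. We have $\theta'(k)=128k/(1+8k)^3$. The substitution $8k=\sinh^2y$ turns $\sqrt{\theta'(k)}\,dk$ into $\tanh^2y\,dy$, and $k=1$ corresponds to $\cosh y=3$. Therefore
\begin{equation}\label{eq:theta}
 \int_0^1\sqrt{\theta'(k)}\,dk=\log(3+2\sqrt2)-\frac{2\sqrt2}3=0.8199\ldots>\sqrt{\frac23} .
\end{equation}
The integral formula for $\theta$ brings in the semigroup of a time-changed process, a device familiar from~\cite{ly}.

\begin{lemma}\label{lem:positive}
All entries of $\theta(K_\lambda)$ are non-negative.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:kernel}(b), the matrix $c-K_\lambda^{-1}$ has non-negative entries when $c$ is large. Hence so does $\exp(-tK_\lambda^{-1})=e^{-ct}\exp(t(c-K_\lambda^{-1}))$, for every $t>0$. The matrix $\theta(K_\lambda)$ is an average of these.
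\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
By Lemma~\ref{lem:approx}, we may assume that $V$ is finitely supported. We take $r=u_\lambda(0)$ as the variable. It runs over an interval $(0,r_\infty)$, with $r_\infty\le\infty$. Write $K(r)=K_\lambda$ and $W(r)=\theta(K(r))$, and let primes denote derivatives in $r$.

The matrix $K'$ is positive definite. Since $K_{ii}=v_ir$, its trace is $V(\RR)$. The eigenvalues of $W$ lie in $[0,1]$, and so
\begin{equation}\label{eq:flux}
 0\le\tr(WK')\le V(\RR).
\end{equation}
The entries of $K''$ are non-negative by Proposition~\ref{prop:kernel}(a), and those of $W$ by Lemma~\ref{lem:positive}. Thus $\tr(WK'')\ge0$.

As $K(r)$ is analytic, Rellich's theorem allows us to choose its eigenvalues $k_j(r)$ and orthonormal eigenvectors $e_j(r)$ analytically. Then $k_j'=\langle e_j,K'e_j\rangle$. Lemma~\ref{lem:matrix}(c) and the monotonicity of $\theta$ give
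\[
 \bigl(\tr(WK')\bigr)'\ge\tr(W'K')=\sum_{i,j}\frac{\theta(k_i)-\theta(k_j)}{k_i-k_j}\,\langle e_i,K'e_j\rangle^2\ge\sum_j\theta'(k_j)(k_j')^2 .
\]
Integrating and using~\eqref{eq:flux}, we obtain the energy estimate
\begin{equation}\label{eq:energy}
 \sum_j\int_0^{r_\infty}\theta'(k_j(r))\,k_j'(r)^2\,dr\le V(\RR).
\end{equation}

By~\eqref{eq:bs}, we can label the branches so that $k_j$ increases from $0$ to $1$ on $(0,r_j)$, where $r_j=u_{\lambda_j}(0)=1/\Phi(\lambda_j)$. By the Cauchy--Schwarz inequality and~\eqref{eq:theta},
\[
 \int_0^{r_j}\theta'(k_j)(k_j')^2dr\ge\frac1{r_j}\biggl(\int_0^1\sqrt{\theta'(k)}\,dk\biggr)^2\ge\frac23\,\Phi(\lambda_j).
\]
Summing over $j$ and comparing with~\eqref{eq:energy} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonsym}]
We combine the arguments of~\cite{flls} and~\cite{al}. Order the $z_j$ by decreasing real part within any given finite family, and put $\lambda_j=0$ if $H-V$ has fewer than $j$ negative eigenvalues. Triangularising $\mathscr{A}+V$ on the span of the corresponding root vectors, we find orthonormal $f_j\in\dom$ such that $\re z_j=\int V|f_j|^2dx-\form(f_j)$. By the variational principle,
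\[
 \re z_1+\ldots+\re z_m\le\lambda_1+\ldots+\lambda_m\qquad\text{for all }m.
\]
The function $F(\lambda)=\int_0^\lambda\Phi$ is convex and increasing, so $\sum_jF(\re z_j)\le\sum_jF(\lambda_j)$.

For $t>0$ we have $H-V+t\ge H-(V-t)_+$. Theorem~\ref{thm:levy} therefore gives
\[
 \sum_{j:\,\lambda_j>t}\Phi(\lambda_j-t)\le\frac32\int_\RR(V(x)-t)_+\,dx .
\]
Integration over $t>0$ yields $\sum_jF(\lambda_j)\le\frac34\int V^2dx$.
\end{proof}

\subsection{Point masses need not be optimal}
For $a,\eps>0$, consider the exponent
\begin{equation}\label{eq:example}
 \psi(\xi)=\sigma^2\xi^2+\frac{\xi^2}{1+\xi^2}+2\eps(1-\cos\xi),\qquad\sigma=\tfrac12a\eps^{3/2}.
\end{equation}
The process has a small Brownian part, two-sided exponential jumps at rate $1$, and rare jumps of size $\pm1$. Condition~\eqref{eq:ass} clearly holds.

\begin{lemma}\label{lem:expansion}
Fix $a,r>0$ and an integer $x$. As $\eps\to0^+$,
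\[
 2\sigma u_{\eps r}(x)=\one_{\{x=0\}}+\frac\eps2\biggl(-(r+2)\one_{\{x=0\}}+\one_{\{|x|=1\}}+\frac a{\sqrt r}\biggr)+o(\eps).
\]
\end{lemma}

\begin{proof}
Let $q_0=1+\sigma^2\xi^2$ and $q=q_0+\eps(r+2-2\cos\xi)$. Then $\eps r+\psi=q-1/(1+\xi^2)$, and hence
\begin{equation}\label{eq:split}
 \frac1{\eps r+\psi}=\frac1{q_0}-\frac{\eps(r+2-2\cos\xi)}{q_0^2}+\frac{O(\eps^2)}{q_0}+\frac1{(1+\xi^2)(\eps r+\psi)q} ,
\end{equation}
uniformly in $\xi$. We multiply by $\frac\sigma\pi\cos\xi x$ and integrate over $\RR$. For $y\in\RR$,
\[
 \frac\sigma\pi\int_\RR\frac{\cos\xi y}{q_0}\,d\xi=e^{-|y|/\sigma},\qquad\frac\sigma\pi\int_\RR\frac{\cos\xi y}{q_0^2}\,d\xi=\frac12\Bigl(1+\frac{|y|}\sigma\Bigr)e^{-|y|/\sigma},
\]
and both expressions are $o(\eps)$ when $y\ne0$. The first three terms of~\eqref{eq:split} thus produce the indicator terms in the lemma, up to $o(\eps)$.

In the last term we substitute $\xi=\sqrt\eps\,\eta$. The denominator, divided by $\eps$, is at least $r+\eta^2$ and converges to $r+\eta^2$. By dominated convergence, this term contributes
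\[
 \frac\sigma{\pi\sqrt\eps}\biggl(\int_\RR\frac{d\eta}{r+\eta^2}+o(1)\biggr)=\frac{a\eps}{2\sqrt r}+o(\eps). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $J$ be the $3\times3$ matrix with all entries equal to $1$, and let
\[
 T=\begin{pmatrix}0.26&1&0\\1&8.01&1\\0&1&0.26\end{pmatrix}.
\]
The eigenvalues of $T$ are $t_1=8.26$, $t_2=0.26$ and $t_3=0.01$. The unit eigenvectors $e_1,e_2,e_3$ are proportional to $(1,8,1)$, $(1,0,-1)$ and $(4,-1,4)$. Hence the numbers $\langle e_j,Je_j\rangle$ are $\frac{50}{33}$, $0$ and $\frac{49}{33}$.

Take the exponent~\eqref{eq:example}, and let
\[
 V=\sum_{i=1}^3v_i\delta_i,\qquad v_i=2\sigma\Bigl(1+\frac\eps2(T_{ii}+2)\Bigr).
\]
By Lemma~\ref{lem:expansion}, for fixed $a,r>0$,
\begin{align}
 K_{\eps r}&=1+\frac\eps2\Bigl(T+\frac a{\sqrt r}J-r\Bigr)+o(\eps),\label{eq:exk}\\
 \Phi(\eps r)&=2\sigma\Bigl(1+\frac\eps2\Bigl(r+2-\frac a{\sqrt r}\Bigr)+o(\eps)\Bigr).\label{eq:exphi}
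\end{align}
The $j$-th largest eigenvalue of $T+ar^{-1/2}J-r$ is continuous and strictly decreasing in $r$. It is positive for small $r$ and negative for large $r$, so it has a unique zero $r_j(a)$. Applying~\eqref{eq:bs} and~\eqref{eq:exk} on either side of this zero, we see that for small $\eps$ there are three bound states, and $\lambda_j/\eps\to r_j(a)$. Since $\Phi$ is monotone, \eqref{eq:exphi} now gives
\[
 \lim_{\eps\to0^+}\frac1{\sigma\eps}\biggl(\sum_{j=1}^3\Phi(\lambda_j)-V(\RR)\biggr)=\sum_{j=1}^3\biggl(r_j(a)-\frac a{\sqrt{r_j(a)}}\biggr)-\tr T=:\Delta(a).
\]
The eigenvalues $t_j$ are simple and positive. By first-order perturbation theory, $r_j(a)=t_j+a\langle e_j,Je_j\rangle/\sqrt{t_j}+o(a)$ as $a\to0^+$. Therefore
\[
 \lim_{a\to0^+}\frac{\Delta(a)}a=\sum_{j=1}^3\frac{\langle e_j,Je_j\rangle-1}{\sqrt{t_j}}=\frac{17}{33\sqrt{8.26}}-\frac1{\sqrt{0.26}}+\frac{160}{33}>0 .
\]
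We fix $a$ with $\Delta(a)>0$, and then take $\eps$ sufficiently small.
\end{proof}

\section{Stable processes}\label{sec:stable}

In this section $\psi(\xi)=|\xi|^\alpha$ with $\alpha\in(1,2)$. For a suitable constant $c_\alpha>0$,
\begin{equation}\label{eq:double}
 \form(f,g)=\frac{c_\alpha}2\iint\frac{(f(r)-f(s))(g(r)-g(s))}{|r-s|^{1+\alpha}}\,dr\,ds
\end{equation}
for real $f,g\in\dom$, and $\dom$ consists of those $f\in L^2(\RR)$ for which the integral with $g=f$ is finite. We use~\eqref{eq:double} as the definition of $\form(f,g)$ whenever the integral converges absolutely. For matrix-valued functions, $\form$ is summed over all entries.

Let $h(r)=|r|^{\alpha-1}$. By monotone convergence and scaling, there is a constant $c>0$ such that, as $\lambda\to0^+$,
\begin{equation}\label{eq:h}
 u_\lambda(0)-u_\lambda(r)\nearrow\frac1{2\pi}\int_\RR\frac{1-\cos\xi r}{|\xi|^\alpha}\,d\xi=\frac{h(r)}c .
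\end{equation}
The first lemma expresses the known fact that $h$ is harmonic for the process killed upon hitting the origin.

\begin{lemma}\label{lem:harmonic}
If $b\in\dom$ is real and has compact support, then $\form(h,b)=-c\,b(0)$.
\end{lemma}

\begin{proof}
Let first $b\in C_c^\infty(\RR)$. By~\eqref{eq:rep},
\[
 \int_\RR\bigl(u_\lambda(0)-u_\lambda(r)\bigr)Hb(r)\,dr=-\form(u_\lambda,b)=-b(0)+\lambda\int_\RR u_\lambda(r)b(r)\,dr .
\]
We have $Hb(r)=O(|r|^{-1-\alpha})$ at infinity, and $\lambda u_\lambda(0)\to0$ as $\lambda\to0^+$. By~\eqref{eq:h} and dominated convergence, $\form(h,b)=\int h\,Hb=-c\,b(0)$.

For general $b$, choose $\chi\in C_c^\infty(\RR)$ equal to $1$ near $0$ and near the support of $b$. The Fourier transform of $\chi h$ is $O(|\xi|^{-\alpha})$ at infinity, so $\chi h\in\dom$. The function $(1-\chi)h$ vanishes near the support of $b$, and $h(r)|r|^{-1-\alpha}$ is integrable at infinity. Hence $\form(h,b)$ converges absolutely and is the limit of $\form(h,b_m)$, where $b_m$ are mollifications of $b$. Since $b_m(0)\to b(0)$, the lemma follows.
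\end{proof}

\begin{lemma}\label{lem:capacity}
Suppose that $w$ differs from a real function in $\dom$ by a constant, and that $w=h$ on $[-\kappa,\kappa]$. Then $\form(w)\ge c\,\kappa^{\alpha-1}/C_\alpha$.
\end{lemma}

\begin{proof}
By scaling we may take $\kappa=1$. Let $\rho$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^{-\alpha/2}ds$. A ratio of two beta integrals gives
\[
 \int h\,d\rho=\frac{\Gamma(\frac\alpha2)\Gamma(\frac{3-\alpha}2)}{\sqrt\pi}=\frac1{C_\alpha}.
\]
It is classical~\cite{ps} that $h*\rho$ is constant on $(-1,1)$. Indeed, its derivative at $r$ is a multiple of
\[
 \int_{-1}^1\frac{\sign(s-r)\,|s-r|^{\alpha-2}}{(1-s^2)^{\alpha/2}}\,ds=(1-r^2)^{\alpha/2-1}\int_{-1}^1\frac{\sign(z)\,|z|^{\alpha-2}}{(1-z^2)^{\alpha/2}}\,dz=0,
\]
where $s=(r+z)/(1+rz)$. Thus $h*\rho=1/C_\alpha$ on $(-1,1)$.

The measure $\mu=\rho-\delta_0$ has total mass zero, so by~\eqref{eq:h},
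\[
 \frac1{2\pi}\int_\RR\frac{|\hat\mu(\xi)|^2}{|\xi|^\alpha}\,d\xi=-\frac1c\iint h(r-s)\,\mu(dr)\mu(ds)=\frac1c\Bigl(\frac2{C_\alpha}-\frac1{C_\alpha}\Bigr)=\frac1{c\,C_\alpha}.
\]
We have $\int w\,d\mu=1/C_\alpha$. Neither this integral nor $\form(w)$ changes when a constant is subtracted from $w$. Parseval's identity and the Cauchy--Schwarz inequality therefore give $C_\alpha^{-2}\le\form(w)/(c\,C_\alpha)$, as claimed.
\end{proof}

We now exchange the roles of space and of the spectral parameter. Let $\ph(x)=u_1(x)/u_1(0)=\EE^xe^{-\tau_0}$, and put
\[
 m_i=\frac{v_i}{\alpha\sin\frac\pi\alpha},\qquad M=\sum_im_i,\qquad L_{ij}(r)=\sqrt{m_im_j}\,\ph\bigl(r(x_i-x_j)\bigr),\quad r\in\RR .
\]
The matrix $L(r)$ is non-negative definite. Its diagonal is constant, and its trace is $M$. By scaling,
\begin{equation}\label{eq:kl}
 K_\lambda=\frac{L(r)}{h(r)}\qquad\text{when }\lambda=|r|^\alpha>0 .
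\end{equation}
Scaling also shows that for $i\ne j$,
\begin{equation}\label{eq:dual}
 L_{ij}(r)=\sqrt{m_im_j}\,\frac{u_q(r)}{u_q(0)}=\sqrt{m_im_j}\;\EE^re^{-q\tau_0},\qquad q=|x_i-x_j|^\alpha .
\end{equation}
In~\eqref{eq:dual} the spectral variable $r$ has become the starting point of the process. Define
\[
 A=(h-L)_+,\qquad B=(L-h)_+,\qquad W=L-B=h-A .
\]
Thus $W(r)$ is obtained by applying the function $\min\{\,\cdot\,,h(r)\}$ to $L(r)$. In particular, $W(0)=0$ and $B(0)=L(0)$.

\begin{lemma}\label{lem:energy}
The entries of $W-\diag(m_1,\ldots,m_n)$ belong to $\dom$, and $\form(W)\le c\,M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dual}, the off-diagonal entries of $L$ are in $\dom$. Since $0\le L\le M$, we have $B=(L-\min\{h,M\})_+$, and $B$ has compact support. The function $\min\{h,M\}$ has finite energy, because $h$ is locally in $\dom$. By Lemma~\ref{lem:matrix}(a), the entries of $B$ are in $\dom$. This proves the first statement, and it allows us to write
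\begin{equation}\label{eq:two}
 \form(W)=\form(W,L)-\form(W,B).
\end{equation}

The diagonal of $L$ is constant, so it does not contribute to $\form(W,L)$. For $i\ne j$, we use~\eqref{eq:dual}, the identity~\eqref{eq:rep} with $q$ in place of $\lambda$, and $W_{ij}(0)=0$. This gives
\[
 \form(W,L)=-\int_\RR\sum_{i,j}|x_i-x_j|^\alpha W_{ij}(r)L_{ij}(r)\,dr\le0 ,
\]
where the inequality is Lemma~\ref{lem:negative}, applied for each $r$.

Next, $A$ and $B$ are non-negative definite and $A(r)B(r)=0$. Therefore
\[
 \tr\bigl((A(r)-A(s))(B(r)-B(s))\bigr)=-\tr\bigl(A(r)B(s)\bigr)-\tr\bigl(A(s)B(r)\bigr)\le0 .
\]
Since $W=h-A$, it follows from~\eqref{eq:double} and Lemma~\ref{lem:harmonic} that
\[
 \form(W,B)\ge\form(h,\tr B)=-c\tr B(0)=-c\,M .
\]
Inserting both estimates into~\eqref{eq:two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:approx}, we may assume that $V$ is finitely supported. Let $\ell_1(r)\ge\ldots\ge\ell_n(r)$ be the eigenvalues of $L(r)$. The eigenvalues of $W(r)$, in decreasing order, are $w_j(r)=\min\{\ell_j(r),h(r)\}$. Lemma~\ref{lem:matrix}(b), applied to $W(r)$ and $W(s)$, and Lemma~\ref{lem:energy} give
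\[
 \sum_j\form(w_j)\le\form(W)\le c\,M .
\]
Applied to $W(r)$ and $\diag(m_1,\ldots,m_n)$, the same lemmas show that each $w_j$ differs by a constant from a function in $L^2(\RR)$, and hence from a function in $\dom$.

Let $-\lambda_j$ be an eigenvalue of $H-V$, and put $\kappa_j=\lambda_j^{1/\alpha}$. By~\eqref{eq:bs} and~\eqref{eq:kl}, we have $\ell_j(r)>h(r)$ for $0<|r|<\kappa_j$. Thus $w_j=h$ on $[-\kappa_j,\kappa_j]$, and Lemma~\ref{lem:capacity} yields
\[
 \form(w_j)\ge\frac{c\,\kappa_j^{\alpha-1}}{C_\alpha}=\frac{c\,\lambda_j^{1-1/\alpha}}{C_\alpha}.
\]
Summing over $j$, we obtain $\sum_j\lambda_j^{1-1/\alpha}\le C_\alpha M$, which is~\eqref{eq:stable}.
\end{proof}

\end{document}
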